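\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newenvironment{Proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\title{Dynamic balancing of planar four-bar mechanisms\\ using two triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the classification of statically and
dynamically balanced planar four-bar mechanisms, which Moore, Schicho and
Gosselin obtained using toric geometry and computer algebra. The four link
vectors are rearranged into two triangles with a common side, and the angular
momentum is expressed through the areas of these triangles. A sum of squares
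argument then shows that two polynomials of degree at most one must vanish.
Their four coefficients yield all three balanced families at once. Every
computation is carried out in the text.
\end{abstract}

\section{Introduction}

A moving mechanism usually shakes its base. The shaking disappears when the
centre of mass is fixed and the angular momentum is zero in every motion, and
the mechanism is then called dynamically balanced. Four-bar mechanisms that
achieve this by their mass distribution alone are of particular use, since
larger reactionless manipulators can be assembled from them \cite{GVCW}.

The generic conditions for a fixed centre of mass are due to Berkof and Lowen
\cite{BL69}, who also computed the shaking moment that remains \cite{BL71}. The
exceptional static cases were listed in \cite{MSGstatic}. Ricard and Gosselin
\cite{RG} discovered four-bar mechanisms for which the shaking moment vanishes
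as well. The classification was completed by Moore, Schicho and Gosselin
\cite{MSG} (see also \cite{MSG09}): the only dynamically balanced four-bar
mechanisms are antiparallelograms and deltoids with a sufficiently long base.

The proof in \cite{MSG} finds the possible factorizations of the closure
equation by means of Newton polygons, and develops a division algorithm for
Laurent polynomials. It then goes through the irreducible case and nine modes of
the reducible cases, with the divisions performed in Maple. A later method
\cite{JMH}, designed for general linkages, obtains balancing conditions as the
null space of a matrix of higher derivatives. We know of no earlier proof of the
classification that dispenses with machine computation.

The proof given here needs neither factorization nor division, and all motions
in which the three links turn are covered by one argument. Two ingredients are
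borrowed. The reduced angular momentum (\ref{eq:H}) is essentially that of
\cite{BL71}; it is derived again below. The use of a squared diagonal as
parameter, together with the roots of Heron's polynomials, goes back at least to
Connelly's work on flexible suspensions \cite{Connelly,AC}. The simplification
comes from the fact that the closure equation does not depend on the order of
the links. There are thus three diagonals to choose from, and except for the
rhombus, one of them gives two triangles with different Heron polynomials. With
this choice the special mechanisms need no separate treatment. The inequalities
on the masses and inertias are also handled uniformly, by one quadratic form.

Section 2 sets up the model. Section 3 contains three elementary facts on
circles, triangles and square roots. The classification is stated and proved in
Section 4 and tabulated in Section 5. No result from the literature is assumed.

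\section{Model}

\subsection{Representation of the mechanism}

The plane is identified with $\C$, and we write
$\langle x,y\rangle=\Re(\bar xy)$ and $x\times y=\Im(\bar xy)$. As in
\cite{MSG}, links 1 and 2 turn about the fixed pivots $0$ and $d>0$, and link 3
is the coupler. Link $h$ has length $l_h>0$ and direction $z_h$, with $|z_h|=1$.
The coupler runs from $l_1z_1$ to $d+l_2z_2$.

Link $h$ has mass $m_h>0$ and moment of inertia $I_h>0$ about its centre of mass
$g_h$. These centres are located by constants $q_h\in\C$:
\[
 g_1=\frac{q_1}{m_1}z_1,\qquad g_2=d+\frac{q_2}{m_2}z_2,\qquad
 g_3=l_1z_1+\frac{q_3}{m_3}z_3 .
\]
With $J_h=I_h+|q_h|^2/m_h$, the mass parameters $(m_h,q_h,J_h)$ are subject
only to
\begin{equation}\label{eq:phys}
 m_h>0,\qquad m_hJ_h>|q_h|^2\qquad(h=1,2,3).
\end{equation}
We abbreviate $\kappa=q_3/l_3=\sigma+i\tau$, where $\sigma,\tau\in\R$.

\subsection{Kinematic model}

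In terms of the link vectors $a_1=l_1z_1$, $a_2=-l_2z_2$ and $a_3=l_3z_3$, a
{\em configuration} is a solution of
\begin{equation}\label{eq:loop}
 a_1+a_2+a_3=d,\qquad |a_h|=l_h .
\end{equation}
The angular velocities $\omega_h\in\R$ are defined by $\dot z_h=i\omega_hz_h$.
They are {\em admissible} if
\begin{equation}\label{eq:vel}
 \omega_1a_1+\omega_2a_2+\omega_3a_3=0 .
\end{equation}
Throughout, $(j,k,n)$ denotes a cyclic permutation of $(1,2,3)$. By Cramer's
rule, the vector $\Omega$ with components
\begin{equation}\label{eq:Omega}
 \Omega_j=2\,a_k\times a_n
\end{equation}
is admissible. It spans the admissible velocities unless all links are
collinear, in which case $\Omega=0$.

\begin{Definition}
{\em Mode} $B_j$ is the set of configurations with $a_j=d$. {\em Mode} $A$ is
the set of configurations lying in none of $B_1,B_2,B_3$.
\end{Definition}

In mode $B_j$ we have $a_k=-a_n$, so this mode occurs exactly when $l_j=d$ and
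$l_k=l_n$. Modes $B_1$ ($z_1=1$) and $B_2$ ($z_2=-1$) are the folded deltoids,
and mode $B_3$ ($z_1=z_2$) is the parallelogram.

\subsection{Centre of mass}

Substituting $q_3z_3=\kappa(d-a_1-a_2)$ gives
$\sum m_hg_h=F_1z_1+F_2z_2+(m_2+\kappa)d$, where
\begin{equation}\label{eq:F}
 F_1=q_1+(m_3-\kappa)l_1,\qquad F_2=q_2+\kappa l_2 .
\end{equation}

\subsection{Angular momentum}

The angular momentum $\sum(m_h\,g_h\times\dot g_h+I_h\omega_h)$ about the origin
expands to
\[
 H(\omega)=(J_1+m_3l_1^2)\omega_1+J_2\omega_2+J_3\omega_3
 +\Re\bigl(d\,q_2z_2\,\omega_2+\kappa\,\bar a_1a_3(\omega_1+\omega_3)\bigr).
\]
Suppose that $F_2=0$, that is, $q_2z_2=\kappa a_2$. From
$d=\bar a_2+(\bar a_1+\bar a_3)$ and (\ref{eq:vel}) we get
\begin{align*}
 d\,a_2\omega_2+\bar a_1a_3(\omega_1+\omega_3)
 &=l_2^2\omega_2-(\bar a_1+\bar a_3)(a_1\omega_1+a_3\omega_3)
   +\bar a_1a_3(\omega_1+\omega_3)\\
 &=l_2^2\omega_2-l_1^2\omega_1-l_3^2\omega_3-i\,\Omega_2\omega_1 .
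\end{align*}
Multiplying by $\kappa$ and taking real parts, we find that for $F_2=0$
\begin{equation}\label{eq:H}
 H(\Omega)=N_1\Omega_1+N_2\Omega_2+N_3\Omega_3+\tau\,\Omega_1\Omega_2 ,
\end{equation}
with the real constants
\begin{equation}\label{eq:N}
 N_1=J_1+(m_3-\sigma)l_1^2,\qquad N_2=J_2+\sigma l_2^2,\qquad
 N_3=J_3-\sigma l_3^2 .
\end{equation}

The effect of (\ref{eq:phys}) on these constants is recorded by a quadratic form
on the real plane $\xi_1+\xi_2+\xi_3=0$. Since $\xi_2^2=(\xi_1+\xi_3)^2$ on this
plane,
\begin{equation}\label{eq:T}
 T:=\sum_{h=1}^3\frac{N_h}{l_h^2}\xi_h^2
 =\frac{J_1}{l_1^2}\xi_1^2+\frac{J_2}{l_2^2}\xi_2^2
 +\Bigl[m_3\xi_1^2+2\sigma\xi_1\xi_3+\frac{J_3}{l_3^2}\xi_3^2\Bigr].
\end{equation}
The bracket is positive definite exactly when $m_3>0$ and
$m_3J_3>\sigma^2l_3^2$. Hence (\ref{eq:phys}) makes $T$ positive definite. In
particular, the $N_h$ are not all zero.

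\subsection{Static and dynamic balancing}

\begin{Definition}
Let $S$ be an infinite set of configurations. The mechanism is {\em statically
balanced} on $S$ if $F_1z_1+F_2z_2$ is constant on $S$. It is {\em dynamically
balanced} on $S$ if, in addition, $H(\Omega)=0$ on $S$.
\end{Definition}

The equation $H(\Omega)=0$ holds exactly when $H$ vanishes for some nonzero
admissible velocity. (At a collinear configuration the admissible velocities
form a plane, and both conditions are automatic.) It is therefore equivalent to
the determinant condition used in \cite{MSG}.

\section{Two triangles}

\begin{Theorem}\label{th:circles}
A complex number $e\neq0$ has at most two representations $e=x+y$ with
prescribed moduli $|x|$ and $|y|$. If these moduli are equal, then $e$
determines $x$ and $y$ up to order.
\end{Theorem}

\begin{Proof}
The point $x$ lies on two circles (possibly of radius zero) with distinct
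centres $0$ and $e$. If $|x|=|y|=r$, then $\bar e=r^2e/(xy)$, so $e$ determines
both $x+y$ and $xy$.
\end{Proof}

\begin{Remark}\label{rem:A}
In mode $A$, the theorem applies to $a_k+a_n=d-a_j\ne0$. Hence each $a_j$ takes
infinitely many values on any infinite subset of mode $A$. Moreover, mode $A$ is
empty if all four lengths are equal, since we would have
$\{a_k,a_n\}=\{d,-a_j\}$.
\end{Remark}

Now fix $j$. The vector $e=d-a_j=a_k+a_n$ is a common side of two triangles,
whose other sides have lengths $d,l_j$ and $l_k,l_n$. Put
\[
 s=|e|^2,\qquad u=2\,d\times a_j,\qquad v=2\,a_k\times a_n,\qquad
 \alpha=d^2-l_j^2,\qquad\beta=l_k^2-l_n^2 .
\]
The triangles have areas $|u|/4$ and $|v|/4$, so Heron's formula reads
\begin{equation}\label{eq:Heron}
\begin{aligned}
 u^2&=P(s):=-\bigl(s-(d+l_j)^2\bigr)\bigl(s-(d-l_j)^2\bigr),\\
 v^2&=Q(s):=-\bigl(s-(l_k+l_n)^2\bigr)\bigl(s-(l_k-l_n)^2\bigr).
\end{aligned}
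\end{equation}

\begin{Theorem}\label{th:vel}
In every configuration,
\begin{equation}\label{eq:uv}
 \Omega_j=v,\qquad \Omega_k-\Omega_n=u,\qquad
 s(\Omega_k+\Omega_n)=(s-\alpha)v-\beta u .
\end{equation}
\end{Theorem}

\begin{Proof}
By (\ref{eq:Omega}), $\Omega_j=v$ and
$\Omega_k-\Omega_n=2(a_n+a_k)\times a_j=u$. The law of cosines gives
$2\langle e,a_j\rangle=\alpha-s$, $2\langle e,a_k\rangle=s+\beta$ and
$2\langle e,a_n\rangle=s-\beta$. The third identity is then the scalar product
of $\sum\Omega_ha_h=0$ with $2e$.
\end{Proof}

The last tool is a case of the classical linear independence of square roots.
Here the signs of $P$ and $Q$ allow a quick proof.

\begin{Theorem}\label{th:indep}
Assume that $\{d,l_j\}\neq\{l_k,l_n\}$, and let $f_0,\dots,f_3\in\R[s]$. If
\[
 f_0(s)+f_1(s)\,u+f_2(s)\,v+f_3(s)\,uv=0
\]
on a set of configurations where $s$ takes infinitely many values, then
$f_0,\dots,f_3$ are all zero.
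\end{Theorem}

\begin{Proof}
Squaring $f_0+f_3uv=-(f_1u+f_2v)$ gives $U=Vuv$, where
\[
 U=f_0^2-Pf_1^2-Qf_2^2+PQf_3^2,\qquad V=2(f_1f_2-f_0f_3).
\]
Thus $U^2=PQV^2$ for infinitely many $s$, and so identically. Each of $P$ and
$Q$ has two distinct roots, and by assumption these pairs of roots differ. Hence
$PQ$ has a simple root. A nonzero square has no root of odd order, so $U=V=0$.
For all large real $s$, both $P$ and $Q$ are negative, and $U$ is a combination
of $f_0^2,\dots,f_3^2$ with positive weights. All four polynomials therefore
vanish for these $s$.
\end{Proof}

\section{Balancing}

\subsection{Problem description}

We ask for which design parameters the mechanism is balanced on an infinite set
of configurations. Such a set has infinitely many points in one of the four
modes, so the modes can be considered one at a time. The answer is the
classification of \cite{MSG}.

\begin{Theorem}\label{th:main}
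Let $S$ be an infinite set of configurations contained in one mode.
\begin{enumerate}
\item[a)] The mechanism is statically balanced on $S$ if and only if
$F_1=F_2=0$ in mode $A$, $F_2=0$ in mode $B_1$, $F_1=0$ in mode $B_2$, and
$F_1+F_2=0$ in mode $B_3$.
\item[b)] In modes $B_1,B_2,B_3$, it is never dynamically balanced on $S$.
\item[c)] In mode $A$, it is dynamically balanced on $S$ if and only if, for
some $j$,
\begin{gather}
 l_j=d,\qquad l_k=l_n=:l, \label{eq:lengths}\\
 F_1=F_2=0,\qquad \tau=0,\qquad N_k=N_n=-N_j . \label{eq:masses}
\end{gather}
\item[d)] For lengths as in {\rm(\ref{eq:lengths})}, there are mass parameters
satisfying {\rm(\ref{eq:phys})} and {\rm(\ref{eq:masses})} if and only if
$d>\sqrt2\,l$. Mode $A$ is then infinite.
\end{enumerate}
\end{Theorem}

The four parts are proved in order below.

\subsection{Static balancing}

In modes $B_1$, $B_2$ and $B_3$, the expression $F_1z_1+F_2z_2$ equals
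$F_1+F_2z_2$, $F_1z_1-F_2$ and $(F_1+F_2)z_1$ respectively. The remaining
variable determines the configuration, so it is not constant on $S$. This gives
the stated conditions.

In mode $A$, the condition $F_1=F_2=0$ is clearly sufficient. Conversely, let
$F_1z_1+F_2z_2=C$ on $S$. By Remark~\ref{rem:A}, each $z_h$ takes infinitely
many values. So if one of $F_1,F_2$ vanishes, the other does too. If neither
vanishes, Theorem~\ref{th:circles} forces $C=0$, whence $a_2=\lambda a_1$ for a
constant $\lambda$. The same theorem, applied to $d=(1+\lambda)a_1+a_3$, now
leaves at most two values for $a_3$, a contradiction. This proves (a).

\subsection{Dynamic balancing}

\subsubsection{Modes $B_1$, $B_2$, $B_3$}

In mode $B_j$, write $a_k=-a_n=l_kz$. For $z\neq\pm1$, equation (\ref{eq:vel})
gives $\omega_j=0$ and $\omega_k=\omega_n$. Each centre of mass has the form
$g_h=c_h+b_hz$ with constants $b_h,c_h$, and so
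\[
 H(\omega)=\omega_k\Bigl(I_k+I_n+\sum m_h|b_h|^2
 +\Re\bigl(z\sum m_h\bar c_hb_h\bigr)\Bigr).
\]
The second factor is a real affine function of $z$ with positive constant term.
Its zero set is a line or is empty, and contains at most two points of the unit
circle. This proves (b).

\subsubsection{Mode $A$}

If (\ref{eq:lengths}) holds, then $\alpha=\beta=0$. Since $s\neq0$ in mode $A$,
Theorem~\ref{th:vel} becomes
\begin{equation}\label{eq:special}
 \Omega_j=v,\qquad \Omega_k=\frac{v+u}{2},\qquad \Omega_n=\frac{v-u}{2}.
\end{equation}
If (\ref{eq:masses}) holds as well, then (\ref{eq:H}) gives
$H(\Omega)=N_k(\Omega_k+\Omega_n-\Omega_j)=0$. The mechanism is thus dynamically
balanced on the whole of mode $A$.

Conversely, let the mechanism be dynamically balanced on $S$. By (a),
$F_1=F_2=0$, so (\ref{eq:H}) applies. The four lengths are not all equal, by
Remark~\ref{rem:A}. Choose $j$ with $l_j=d$ if there is one, and any $j$
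otherwise. In both cases $\{d,l_j\}\neq\{l_k,l_n\}$. Also, $s$ determines $a_j$
up to conjugation, so $s$ takes infinitely many values on $S$.

By Theorem~\ref{th:vel}, $2s\sum N_h\Omega_h=L_1u+L_2v$, where
\begin{equation}\label{eq:L}
\begin{aligned}
 L_1&=(N_k-N_n)\,s-(N_k+N_n)\,\beta,\\
 L_2&=(2N_j+N_k+N_n)\,s-(N_k+N_n)\,\alpha .
\end{aligned}
\end{equation}
On $S$ we therefore have
\begin{equation}\label{eq:key}
 0=2s^2H(\Omega)=sL_1u+sL_2v+2\tau\,(s\Omega_1)(s\Omega_2).
\end{equation}
Again by Theorem~\ref{th:vel}, each $s\Omega_h$ is a linear combination of $u$
and $v$ over $\R[s]$. In view of (\ref{eq:Heron}), the last term of
(\ref{eq:key}) has the form $f_0(s)+f_3(s)uv$. Theorem~\ref{th:indep} now shows
that $L_1$ and $L_2$ are zero.

Their coefficients of $s$ give $N_k=N_n=-N_j$. This common value is nonzero,
because the $N_h$ are not all zero. Their constant terms then give
$\alpha=\beta=0$, which is (\ref{eq:lengths}).

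Finally, (\ref{eq:key}) has been reduced to $\tau\,\Omega_1\Omega_2=0$. By
(\ref{eq:special}), $(4\Omega_1\Omega_2\Omega_3)^2=Q\,(Q-P)^2$. As $P\neq Q$,
this vanishes for only finitely many $s$. Hence $\tau=0$, and (c) is proved.

\subsubsection{Physical realizability}

Assume (\ref{eq:lengths}). For $N_k=N_n=-N_j=N$, the form $T$ of (\ref{eq:T})
equals
\begin{equation}\label{eq:Tspecial}
 N\left(\frac{(\xi_k-\xi_n)^2}{2l^2}
 +\Bigl(\frac1{2l^2}-\frac1{d^2}\Bigr)(\xi_k+\xi_n)^2\right).
\end{equation}
This is positive definite exactly when $N>0$ and $d>\sqrt2\,l$. The inequality
in (d) is therefore necessary.

Conversely, let $d>\sqrt2\,l$ and take any $N>0$. Subtract
$J_1\xi_1^2/l_1^2+J_2\xi_2^2/l_2^2$ from (\ref{eq:Tspecial}), with $J_1,J_2>0$
so small that the difference is still positive definite. Writing this difference
as the bracket in (\ref{eq:T}) defines $m_3$, $\sigma$ and $J_3$, and
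(\ref{eq:phys}) holds for $h=3$ with $q_3=\sigma l_3$. Define $q_1,q_2$ by
$F_1=F_2=0$, and take $m_1,m_2$ large enough for (\ref{eq:phys}). The form $T$
of the resulting mechanism is (\ref{eq:Tspecial}). Since
$\xi_1^2,\xi_2^2,\xi_3^2$ are linearly independent on the plane
$\xi_1+\xi_2+\xi_3=0$, it follows that $N_k=N_n=-N_j=N$. Thus (\ref{eq:masses})
holds.

Every $a_j$ with $|a_j|=d$ and $0<|d-a_j|\le2l$ extends to a configuration. This
configuration lies in mode $A$ because $l\neq d$. So mode $A$ is infinite, and
the proof of Theorem~\ref{th:main} is complete. \hfill$\Box$

\begin{Example}
Let $l_2=d=2$ and $l_1=l_3=1$. With $N=16$ and $J_1=J_2=4$, the difference above
is $7\xi_1^2-10\xi_1\xi_3+11\xi_3^2$. We read off $m_3=7$, $q_3=-5$ and
$J_3=11$, and obtain $q_1=-12$ and $q_2=10$. Any $m_1>36$ and $m_2>25$ complete
a dynamically balanced deltoid.
\end{Example}

\begin{Remark}
By {\rm(\ref{eq:N})}, for real $q_3$ the equations $N_k=N_n=-N_j$ read
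\begin{align*}
 j=1:\quad J_1&=\tfrac{d^2+l^2}{l}\,q_3-J_3-d^2m_3,& J_2&=J_3-2lq_3,\\
 j=2:\quad J_1&=J_3-l^2m_3,& J_2&=\tfrac{l^2-d^2}{l}\,q_3-J_3,\\
 j=3:\quad J_1&=\tfrac{d^2+l^2}{d}\,q_3-J_3-l^2m_3,&
 J_2&=\tfrac{d^2-l^2}{d}\,q_3-J_3 .
\end{align*}
These correspond to cases III, IV and II of \cite{MSG}, and the last two lines
agree with the equations printed there.
\end{Remark}

\begin{Remark}
The bound in (d) is printed as $d\ge\sqrt2\,l$ in \cite{MSG}. Equality has to be
excluded, since it makes {\rm(\ref{eq:Tspecial})} degenerate. This is also
visible in \cite{MSG}: the condition $l^2q_3/d<J_3<(d^2-l^2)q_3/d$ obtained
there in case II has no solution when $d^2=2l^2$.
\end{Remark}

\section{Conclusion}

The classification is collected in Table~\ref{tab:results}. Once the diagonal
has been chosen, the two polynomials (\ref{eq:L}) both exclude the general
four-bar mechanism and produce the three balanced families. The rhombus moves
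only in modes $B_1$, $B_2$ and $B_3$, so it cannot be dynamically balanced.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
Lengths & Mode & Static balancing & Dynamic balancing\\
\hline\hline
$l_1=d,\ l_2=l_3=l$ & $A$ & $F_1=F_2=0$ & possible iff $d>\sqrt2\,l$\\
 & $B_1$: $z_1=1$ & $F_2=0$ & impossible\\
\hline
$l_2=d,\ l_1=l_3=l$ & $A$ & $F_1=F_2=0$ & possible iff $d>\sqrt2\,l$\\
 & $B_2$: $z_2=-1$ & $F_1=0$ & impossible\\
\hline
$l_3=d,\ l_1=l_2=l$ & $A$ & $F_1=F_2=0$ & possible iff $d>\sqrt2\,l$\\
 & $B_3$: $z_1=z_2$ & $F_1+F_2=0$ & impossible\\
\hline
all others & $A$ & $F_1=F_2=0$ & impossible\\
\hline
\end{tabular}
\caption{Balanced four-bar mechanisms. The dynamically balanced mass
distributions are the solutions of (\ref{eq:phys}) and (\ref{eq:masses}).}
\label{tab:results}
\end{table}

\end{document}
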